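\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Metric bounds and regularity for pluriclosed flow]{Metric bounds and regularity for pluriclosed flow on string algebroids}
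\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of uniformly parabolic solutions of string algebroid pluriclosed flow. When the Lie algebra pairing is negative-definite, we prove local scale-invariant estimates of all orders from bounds on the Hermitian metric alone, with no hypothesis on the torsion potential or on the bundle metric. This is new already for pluriclosed flow. For every indefinite pairing we show that the scale-invariant estimate stated by Garcia-Fernandez, Gonzalez Molina and Streets is false, even for K\"ahler solutions on tori which are arbitrarily $C^0$-close to flat. We then prove corrected estimates in arbitrary signature, with applications to long-time existence and to the Hull-Strominger system.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a compact complex manifold of dimension $n$. Let $K\subset U(N)$ be a compact group whose Lie algebra $\fk$ carries a nondegenerate invariant pairing $\IP{,}$, and let $P^c\to M$ be a holomorphic principal $K^c$-bundle. As a tool for solving the Hull-Strominger system, Garcia-Fernandez, Gonzalez Molina and Streets \cite{GGS} introduced the \emph{string algebroid pluriclosed flow}
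\begin{equation}\label{flow}
\del_t\omega=-\rho_B^{1,1}+\ii\IP{S,F},\qquad h^{-1}\del_th=-S,\qquad dd^c\omega+\IP{F\wedge F}=0 .
\end{equation}
Here $\omega$ is a Hermitian metric with Bismut Ricci form $\rho_B$, $h$ is a reduction of $P^c$ to $K$ with Chern connection $A^h$ and curvature $F$, and $S=\ii\Lambda_\omega F$. The last equation, the Bianchi identity, is preserved by the first two. A solution determines a $(2,0)$-form $\beta$, the torsion potential, through
\begin{equation}\label{beta}
\del_t\beta=-\rho_B^{2,0}-\tfrac{\ii}{2}\IP{(A^{h}-A^{h_0})\wedge\del^hS}.
\end{equation}
Solutions of the Hull-Strominger system are fixed points of \eqref{flow}. For trivial $K$ one recovers the pluriclosed flow of Streets and Tian \cite{ST}.

Fix background metrics $\til\omega,\til h$, write $\Upsilon$ for a difference of Chern connections, and set
\[
\Phi_k=\sum_{j=0}^k\big(|\nabla^j\Upsilon(\omega,\til\omega)|^2+|\nabla^j\Upsilon(h,\til h)|_0^2\big)^{\frac1{1+j}},
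\]
where $|\cdot|_0$ is the norm on $\fk$ induced by $K\subset U(N)$. We consider solutions on $[0,\tau)$, $\tau\le1$, and the bounds
\begin{align}
\Lambda^{-1}\til\omega&\le\omega\le\Lambda\til\omega,\label{gbound}\\
\Lambda^{-1}\til h&\le h\le\Lambda\til h.\label{hbound}
\end{align}
The main theorem of \cite{GGS} (Theorem 1.1 of the arXiv version) asserts that, for any pairing, \eqref{gbound}, \eqref{hbound} and $|\beta|\le\Lambda$ imply
\begin{equation}\label{est}
\sup_{M\times[0,\tau)}t\,\Phi_k\le C(k,\Lambda,\til\omega,\til h).
\end{equation}
The best statement one could hope for is that \eqref{gbound} alone gives scale-invariant estimates for every pairing. We prove this for negative-definite pairings and disprove it for all indefinite ones.

\subsection{Negative-definite pairings}

Diagonalizing $\IP{,}$ with respect to $|\cdot|_0$ gives an orthogonal splitting into ideals $\fk=\fn\oplus\fp$, with the pairing negative-definite on $\fn$ and positive-definite on $\fp$. Let $|\cdot|$ be the norm obtained by reversing the sign on $\fn$. Define $\Psi_k$ like $\Phi_k$, with $|\nabla^jF|$ in place of $|\nabla^j\Upsilon(h,\til h)|_0$.

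\begin{theorem}\label{t:definite} (cf. Theorem \ref{t:local})
Suppose the pairing is negative-definite, or $K$ is trivial. Every solution of \eqref{flow} satisfying \eqref{gbound} obeys
\[
\sup_{M\times[0,\tau)}t\,\Psi_k\le C(k,\Lambda,\til\omega,K,\IP{,}).
\]
If \eqref{hbound} also holds, then so does \eqref{est}, with a constant independent of the pairing.
\end{theorem}

Earlier estimates of this kind have an additional hypothesis. For pluriclosed flow, those of Streets \cite{S16}, Jordan-Streets \cite{JS} and Garcia-Fernandez-Jordan-Streets \cite{GJS} require a bound on $\beta$, and the general Calabi estimate of Gallo-Vezzoni \cite{GV} requires a bound on the torsion. The estimate \cite[Theorem 1.2]{GGS} for negative-definite pairings requires bounds on the generalized metric, hence on $\beta$ and $A^h$. Along a single flow on a compact manifold the bounds on $\beta$ and $A^h$ can be recovered from \eqref{gbound} by the maximum principle \cite[\S8.4]{GGS}, and global control of $\beta$ is central to Streets' recent existence theorem on K\"ahler manifolds \cite{S26}. The resulting constants depend on the initial data. Ours do not, and the proof is local.

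The key step is a Liouville theorem for ancient solutions on $\CC^n$, whose K\"ahler precursors are in \cite{RS,FL}. We use the subsolutions found in \cite{S16}, but choose a new potential at each scale and show that it is small.

\subsection{Indefinite pairings}

The pairing arising in heterotic string theory has mixed signature. In that case \eqref{est} fails under the hypotheses of \cite{GGS}.

\begin{theorem}\label{t:counter}
Fix $n\ge1$ and any $K$ with an indefinite pairing. Let $P^c$ be the trivial bundle over the square torus of complex dimension $n$, with $\til\omega$ flat and $\til h=I$. There are smooth solutions $(\omega^i,\beta^i,h^i)$ of \eqref{flow} and \eqref{beta} on $[0,\tau_i)$, $\tau_i\le1$, with $\omega^i$ K\"ahler and $\beta^i\equiv0$, such that
\[
\sup\big(|\omega^i-\til\omega|+|h^i-\til h|_0\big)\to0,\qquad \sup\,t\,|\Upsilon(\omega^i,\til\omega)|^2\to\infty .
\]
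\end{theorem}

The argument in \cite[\S6.5]{GGS} blows up by factors $L_i\to\infty$ and uses that the limit of $h$ is flat. But the blowup multiplies the pairing by $L_i^2$, so the curvature terms in the equation for $\omega$ need not vanish in the limit. They survive as abelian gauge fields, whose signs decide whether the limit is rigid. The H\"older estimate for $h$ in \cite[Proposition 6.9]{GGS} is not affected.

\subsection{Estimates in arbitrary signature}

Let $\alpha'\ge0$ be the least constant such that $|X|^2\le\alpha'|X|_0^2$ on $\fp$. It plays the role of the slope parameter of the heterotic string.

\begin{theorem}\label{t:general}
Let the pairing be arbitrary, and consider a solution of \eqref{flow} satisfying \eqref{gbound} and \eqref{hbound}. There are $\delta_n>0$, $\epsilon_0(\Lambda,\til\omega,\til h,K)>0$ and $C(k,\Lambda,\til\omega,\til h,K)$ such that:
\begin{enumerate}
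\item If $t|F_\fp|^2\le\Lambda$, then $t\Phi_k\le C$.
\item If $\alpha'\big(1+\sup_M|\Upsilon(h_0,\til h)|_0\big)^2\le\epsilon_0$, then $t\Phi_k\le C$.
\item If $(1+\delta_n)^{-1}\til\omega\le\omega\le(1+\delta_n)\til\omega$, then $t\Phi_k\le C(1+\alpha'/t)^2$. If moreover the pairing is definite, of either sign, then $t\Phi_k\le C$.
\end{enumerate}
\end{theorem}

No bound on $\beta$ is assumed. By Theorem \ref{t:counter} and part (3), for metrics pinched near the background the estimate \eqref{est} holds exactly when the pairing is definite. Applications are given in \S\ref{s:apps}. We do not know whether a uniformly parabolic solution with $\fp\ne0$ can become singular in finite time, and we discuss this in \S\ref{s:questions}.

\section{Evolution equations}

In this section we write the flow in coordinates, prove derivative estimates of Shi type, and recall the linear theory we need. Throughout, $Q_r=B_r\times(-r^2,0]\subset\CC^n\times\RR$ and $\square=\del_t-g^{k\bar l}\del_k\del_{\bar l}$. Tensor indices are normed by the Euclidean metric unless a subscript $g$ appears.

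\subsection{Local form of the flow}

In holomorphic coordinates and a holomorphic trivialization, write $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$ and regard $h$ as a positive Hermitian matrix. Set
\[
A=h^{-1}\del h,\quad F_{i\bar j}=-\del_{\bar j}A_i,\quad S=g^{k\bar l}F_{k\bar l},\quad T_{ij\bar k}=\del_ig_{j\bar k}-\del_jg_{i\bar k},\quad \vartheta_i=g^{k\bar l}T_{ik\bar l}.
\]
The first and third equations in \eqref{flow} read
\begin{gather}
\del_tg_{i\bar j}=\del_i\del_{\bar j}\log\det g-\del_{\bar j}\vartheta_i-\del_i\overline{\vartheta_j}+\IP{S,F_{i\bar j}},\label{gflow}\\
g_{i\bar j,k\bar l}+g_{k\bar l,i\bar j}-g_{k\bar j,i\bar l}-g_{i\bar l,k\bar j}=\IP{F_{k\bar l},F_{i\bar j}}-\IP{F_{i\bar l},F_{k\bar j}}.\label{bianchi}
\end{gather}
By \emph{rescaling by $r$} we mean replacing the matrices $g,h$ by $g(rz,r^2t)$, $h(rz,r^2t)$, and the pairing by $r^{-2}\IP{,}$. This takes solutions to solutions.

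Let $D$ denote the Chern connection of $h$, coupled to the Euclidean connection on tensors, and put $D_t=\del_t-\frac12\ad S$. Together these form a $K$-connection on spacetime, whose curvature has components $F$ and $\pm\frac12DS$. Define
\[
T^2_{i\bar j}=g^{k\bar l}g^{p\bar q}T_{ik\bar q}\overline{T_{jl\bar p}},\qquad F^2_{i\bar j}=g^{k\bar l}\IP{F_{i\bar l},F_{k\bar j}},\qquad \cB=T^2+F^2 .
\]
The $\fn$-part of $F$ contributes nonnegatively to $F^2$, and the $\fp$-part nonpositively.

\begin{lemma}\label{l:evol} (cf. \cite[\S6.2]{GGS})
Along the flow $\del_tF_{i\bar j}=D_{\bar j}D_iS$, and in matrix notation
\begin{align}
\square g&=-g^{k\bar l}\del_kg\,g^{-1}\del_{\bar l}g+\cB,&
\square g^{-1}&=-g^{-1}\big(g^{k\bar l}\del_{\bar l}g\,g^{-1}\del_kg+\cB\big)g^{-1},\label{boxg}\\
\square h&=-g^{k\bar l}\del_{\bar l}h\,h^{-1}\del_kh\le0,&
\square h^{-1}&=-g^{k\bar l}h^{-1}\del_kh\,h^{-1}\del_{\bar l}h\,h^{-1}\le0.\label{boxh}
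\end{align}
\end{lemma}

\begin{proof}
Compute at a point where $g=I$, summing over repeated indices. The second order terms of $g$ in \eqref{gflow} are $g_{i\bar k,k\bar j}+g_{k\bar j,i\bar k}-g_{k\bar k,i\bar j}$. By \eqref{bianchi} they equal $g_{i\bar j,k\bar k}-\IP{S,F_{i\bar j}}+F^2_{i\bar j}$. The first order terms are
\[
-\del_ig_{k\bar l}\del_{\bar j}g_{l\bar k}+T_{ik\bar l}\,\del_{\bar j}g_{l\bar k}+\del_ig_{k\bar l}\,\overline{T_{jk\bar l}}=T^2_{i\bar j}-\del_kg_{i\bar l}\del_{\bar k}g_{l\bar j}.
\]
This gives $\square g$. The formula for $\square h$ restates $h^{-1}\del_th=-S$, which also gives $\del_tA=-\del^hS$ and hence the formula for $\del_tF$. The other two follow by differentiating the inverse.
\end{proof}

\subsection{Derivative estimates}

We will blow up with respect to
\[
\cN=|dg|+|F|+|F|_0^{1/2},
\]
which is multiplied by $r$ on rescaling by $r$.

\begin{lemma}\label{l:shi}
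Suppose $\Lambda^{-1}\le g\le\Lambda$ and $\cN\le\Lambda$ on $Q_1$, and let $s<1$. Then $|d^{j+1}g|+|D^jF|+|D^jF|_0\le C$ on $Q_s$, where $C=C(j,s,n,K,\Lambda)$ is independent of the pairing. If also $\Lambda^{-1}\le h\le\Lambda$ in a holomorphic trivialization, then $|d^jh|_0\le C$ on $Q_s$.
\end{lemma}

\begin{proof}
We follow Shi \cite{Shi}. Let $U=(dg,F,F)$, with the second entry normed by $|\cdot|$ and the third by $|\cdot|_0$. The eigenspaces of the pairing are ideals, so $|[X,Y]|\le2|X|_0|Y|$. Also $|\IP{X,Y}|\le|X||Y|$. Lemma \ref{l:evol} and the identity $d_AF=0$ give
\[
(D_t-g^{k\bar l}D_kD_{\bar l})U=U*DU+U*U+U*U*U,
\]
where $*$ denotes multilinear operations that depend smoothly on $g$, with bounds independent of the pairing. The curvature of $(D,D_t)$ is linear in $U$, $DU$ and $U*U$.

Let $j\ge1$ and suppose $U,\dots,D^{j-1}U$ are bounded. Commuting derivatives,
\[
\square|D^{j-1}U|^2\le-c|D^jU|^2+C,\qquad \square|D^jU|^2\le-c|D^{j+1}U|^2+C(1+|D^jU|^3).
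\]
For a large constant $b$, the function $W=(b+|D^{j-1}U|^2)|D^jU|^2$ therefore satisfies $\square W\le-cW^2+C$. The maximum principle with a cutoff bounds $W$ on a smaller cylinder, and the first claim follows by induction.

For the second claim, work on a time slice in a unitary radial gauge. The connection form is then bounded in every $C^j$. The holomorphic frame becomes a bounded matrix $\sigma$ with $\delb\sigma+A^{0,1}\sigma=0$. Elliptic regularity bounds $\sigma$, and hence $h=\sigma^*\sigma$, in every $C^j$.
\end{proof}

\subsection{Linear estimates}

The following hold whenever $\Lambda^{-1}\le g\le\Lambda$, with no control on the derivatives of $g$ \cite[Chapter VII]{Lie}. They are the weak Harnack inequality and the local maximum principle of Krylov and Safonov, and a consequence of the $W^{2,1}_p$ estimate.

\begin{enumerate}
\item[(L1)] Given $0<\delta<1$ there are $p,C>0$ such that, if $w\ge0$ and $\square w\ge0$ on $Q_2$, then $\|w\|_{L^p(B_1\times(-1,-\delta))}\le C\inf_{B_1\times(-\delta/2,0]}w$.
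\item[(L2)] If $\square v\le0$ on $Q_1$, then $\sup_{Q_{1/2}}v\le C_p\|v_+\|_{L^p(Q_1)}$ for every $p>0$.
\item[(L3)] There is $\epsilon_n>0$ such that, if $|g-I|\le\epsilon_n$, then $\|dv\|_{C^{1/2}(Q_{1/2})}\le C\sup_{Q_1}(|v|+|\square v|)$. Here $dv$ is the spatial differential and the H\"older norm is parabolic.
\end{enumerate}

\section{Rigidity of ancient solutions}

In this section we prove the Liouville theorem for the blowup limits of \eqref{flow}. All objects are smooth on $\CC^n\times(-\infty,0]$, and $\Lambda^{-1}\le g\le\Lambda$.

\begin{definition}
An \emph{abelian solution} consists of metrics $g_t$, signs $\sigma_a=\pm1$, and finitely many closed $(1,1)$-forms $F^a$ with Hermitian coefficient matrices, subject to two conditions. First, $\del_tF^a_{i\bar j}=\del_i\del_{\bar j}S^a$, where $S^a=g^{k\bar l}F^a_{k\bar l}$. Second, \eqref{gflow} and \eqref{bianchi} hold with $\IP{X,Y}=\sum\sigma_aX^aY^a$.
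\end{definition}

The equations \eqref{boxg} hold for abelian solutions, and $g_R=g(Rz,R^2t)$, $F_R=RF(Rz,R^2t)$ is again an abelian solution. We write $E^2=|dg|^2+\sum|F^a|^2$, and $E_R$ for the same quantity after rescaling. The constant $\epsilon_n$ of (L3) is decreased once below.

\begin{theorem}\label{t:liouville}
Consider an abelian solution such that either
\begin{enumerate}
\item[(i)] $F^a=0$ whenever $\sigma_a=-1$, or
\item[(ii)] every $\sigma_a=-1$, and $|g-I|\le\epsilon_n$.
\end{enumerate}
Then $g$ is constant and $F=0$.
\end{theorem}

\subsection{Bounded supersolutions}

\begin{lemma}\label{l:measure}
If $w$ is bounded and $\square w\ge0$, then $w(Rz,R^2t)\to\inf w$ locally in measure as $R\to\infty$. Consequently, a Hermitian matrix function $H$ with $C^{-1}\le H\le C$, $\square H\le0$ and $\square H^{-1}\le0$ is constant.
\end{lemma}

\begin{proof}
Assume $\inf w=0$ and fix $\delta$. Any given point lies in $B_R\times(-\delta R^2/2,0]$ for large $R$. Hence (L1) shows that $w(Rz,R^2t)\to0$ in $L^p(B_1\times(-1,-\delta))$. This gives convergence in measure on $Q_1$, and by scaling on every $Q_\rho$.

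Now apply this to $-H(\xi,\xi)$ for each vector $\xi$ and polarize. The rescalings of $H$ converge in measure to a constant matrix $H_\infty$ with $H\le H_\infty$. Those of $H^{-1}$ then converge to $H_\infty^{-1}$, so the same argument gives $H^{-1}\le H_\infty^{-1}$. Thus $H=H_\infty$.
\end{proof}

\begin{lemma}\label{l:energy}
In both cases of Theorem \ref{t:liouville}, $\int_{B_4\times(-1,0)}E_R\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We first find a bounded function $w$ with $\square w\ge cE^2$. In case (i), \eqref{boxg} shows that $w=-\tr g^{-1}$ works. In case (ii), \eqref{boxg} gives
\[
\square\tr g\le C|dg|^2-c|F|^2,\qquad \square|g-I|^2\le-c|dg|^2+C\epsilon_nE^2 .
\]
So $w=-\tr g-b|g-I|^2$ works, if $b=b(n)$ is large and then $\epsilon_n$ is small.

Normalize $\inf w=0$, rescale, and drop the subscript $R$. The constants below do not depend on $R$. Let $v=1-e^{-\kappa w}$, so that $\square v=\kappa e^{-\kappa w}(\square w+\kappa|\del w|_g^2)$. Given $C_1$, a large choice of $\kappa$ yields
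\[
\square v\ge c'E^2+C_1E|dv|,\qquad c'>0.
\]
Let $\eta$ be a cutoff function on $B_5$ equal to $1$ on $B_4$. Integrating by parts with respect to Lebesgue measure,
\begin{align*}
-\int\eta^2g^{k\bar l}v_{k\bar l}&=\int\eta^2(\del_{\bar l}g^{k\bar l})v_k-\int v\,\del_k\big(g^{k\bar l}(\eta^2)_{\bar l}\big)\\
&\le C_1\int\eta^2E|dv|+C\int_{B_5}v(1+\eta E),
\end{align*}
which fixes $C_1=C_1(n,\Lambda)$. Multiply by $\zeta=\sqrt{-t}$ and integrate over $-1<t<0$. Since $\zeta(0)=0$ and $v\ge0$, we have $\iint\zeta\eta^2\del_tv\le\iint|\zeta'|\eta^2v$. Absorbing the term $v\eta E$ and using $v\le1$, we obtain
\[
\iint\zeta\eta^2E^2\le C\int_{B_5\times(-1,0)}(1+|\zeta'|)\,v .
\]
The right side tends to zero by Lemma \ref{l:measure} and dominated convergence. As $\zeta^{-1}$ is integrable, the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Potentials}

The next lemma is a parabolic Poincar\'e inequality modulo holomorphic forms. It replaces the hypothesis on the torsion potential.

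\begin{lemma}\label{l:poincare}
Let $\phi$ be a time-dependent $(p,0)$-form with $\del\phi=0$ and $\del_t\phi=\del\psi$. There is a closed, holomorphic, time-independent $(p,0)$-form $\gamma$ on $B_2$ with
\[
\int_{Q_1}|\phi-\gamma|\le C_n\delta,\qquad \delta:=\int_{B_4\times(-1,0)}\big(|\delb\phi|+|\psi|\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a radial mollifier supported in $B_1$ and $\Gamma$ the fundamental solution of $\sum\del_k\del_{\bar k}$. By the mean value property, $G=\Gamma-\Gamma*\chi$ vanishes outside $B_1$. Moreover $dG\in L^1$ and $\phi-\chi*\phi=\sum\del_kG*\del_{\bar k}\phi$. Thus $\|\phi-\chi*\phi\|_{L^1(Q_1)}\le C\delta$.

Let $\phi_1=\int_{-1}^0\chi*\phi\,dt$. Since $\del_t(\chi*\phi)=\del(\chi*\psi)$, we have $|\chi*\phi-\phi_1|\le C\delta$ on $Q_1$. Also $\del\phi_1=0$ and $\|\delb\phi_1\|_{C^1(B_3)}\le C\delta$. By H\"ormander's $L^2$ estimate \cite{Hor} and interior regularity, there is a $(p,0)$-form $\nu$ with $\delb\nu=\delb\phi_1$ and $\|\nu\|_{C^1(B_2)}\le C\delta$. The form $\phi_1-\nu$ is holomorphic, and its differential $-\del\nu$ is bounded by $C\delta$. The radial homotopy formula gives a holomorphic primitive $\mu$ of $-\del\nu$ with $|\mu|\le C\delta$. Take $\gamma=\phi_1-\nu-\mu$.
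\end{proof}

For pluriclosed flow the following computations are due to Streets \cite[\S4]{S16}; see also \cite[\S2.2]{S26}.

\begin{lemma}\label{l:sub}
Consider an abelian solution with $F^2\ge0$.
\begin{enumerate}
\item If $\square u=0$, then $\square|\del u|_g^2\le0$.
\item If $\beta$ is a $(2,0)$-form with $\del\beta=0$, $\del_{\bar l}\beta_{ij}=T_{ij\bar l}$ and $\del_t\beta_{ij}=\del_j\vartheta_i-\del_i\vartheta_j$, then $\square|\beta|_g^2\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nabla=\nabla'+\nabla''$ be the Chern connection of $g$, and $\mathcal H=\del_t-g^{k\bar l}\nabla_k\nabla_{\bar l}$. By \eqref{boxg}, $\del_tg$ equals $\cB$ minus the second Chern-Ricci form. The Bochner formula for a $(p,0)$-form $\phi$ therefore reads
\[
\square|\phi|_g^2=2\re(\mathcal H\phi,\phi)_g-|\nabla'\phi|_g^2-|\nabla''\phi|_g^2-(\cB\phi,\phi)_g,
\]
with $\cB\ge T^2\ge0$ acting as a derivation. Compute at a point where $g=I$. There $\del_ig^{k\bar l}=-\Gamma_{li}^k-T_{il\bar k}$.

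For $\phi=\del u$ we have $\del_t\phi_i=\del_i(g^{k\bar l}\del_{\bar l}\phi_k)$, so $\mathcal H\phi_i=-T_{il\bar k}\del_{\bar l}\phi_k$. Hence
\[
2\re(\mathcal H\phi,\phi)_g\le|\nabla''\phi|_g^2+\sum_{k,l}\Big|\sum_iT_{il\bar k}\overline{\phi_i}\Big|^2=|\nabla''\phi|_g^2+(T^2\phi,\phi)_g,
\]
which proves (1). In (2) we have $\del_t\beta_{ij}=\del_i(g^{k\bar l}\del_{\bar l}\beta_{kj})-\del_j(g^{k\bar l}\del_{\bar l}\beta_{ki})$. Using $\del\beta=0$,
\[
\mathcal H\beta_{ij}=-T_{il\bar k}T_{kj\bar l}+T_{jl\bar k}T_{ki\bar l}.
\]
This vanishes, as one sees by exchanging $k$ and $l$ in the second term.
\end{proof}

\subsection{Proof of Theorem \ref{t:liouville}}

\emph{Step 1: $F=0$.} Fix $a$. Solve $u_{i\bar j}=F^a_{i\bar j}$ on $\CC^n$ at $t=0$ with $u$ real, and extend $u$ by $\del_tu=S^a$. Then $u_{i\bar j}=F^a_{i\bar j}$ for all $t$, and $\square u=0$. Let $u_R=R^{-1}u(Rz,R^2t)$. Apply Lemma \ref{l:poincare} to $\del u_R$ with $\psi=S^a_R$, and use Lemma \ref{l:energy}. We get holomorphic functions $f_R$ such that $v_R=u_R-2\re f_R$ satisfies
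\[
\square v_R=0,\qquad \int_{Q_1}\big(|dv_R|+|\del_tv_R|\big)\to0,
\]
where $\square$ now refers to $g_R$.

We claim that $\sup_{Q_{1/4}}|dv_R|\to0$. In case (i) this follows from Lemma \ref{l:sub}(1) and (L2) with $p=\frac12$. In case (ii), subtract a constant so that $v_R\to0$ in $L^1(Q_1)$, and use (L2) followed by (L3). Undoing the rescaling, $\del u$ is a locally uniform limit of holomorphic forms. So $F^a=0$, and from now on we are in case (i).

\emph{Step 2: $T=0$.} By \eqref{bianchi}, $\del\delb\omega=0$. Hence at $t=0$ we can solve $\del_{\bar l}\beta_{ij}=T_{ij\bar l}$ on $\CC^n$. The form $\del\beta$ is holomorphic and closed, so after subtracting a holomorphic form we have $\del\beta=0$. Extend $\beta$ by $\del_t\beta_{ij}=\del_j\vartheta_i-\del_i\vartheta_j$. By \eqref{gflow}, $\del_tT_{ij\bar l}=\del_{\bar l}(\del_j\vartheta_i-\del_i\vartheta_j)$, so the hypotheses of Lemma \ref{l:sub}(2) hold for all $t$.

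These hypotheses persist for $\beta_R=\beta_{ij}(Rz,R^2t)$, and after subtracting any closed, holomorphic, time-independent form. Lemmas \ref{l:energy} and \ref{l:poincare} give such forms $\gamma_R$ with $\beta_R-\gamma_R\to0$ in $L^1(Q_1)$. By Lemma \ref{l:sub}(2) and (L2), the convergence is uniform on $Q_{1/2}$. As in Step 1, $\beta$ is holomorphic, so $T=0$.

\emph{Step 3.} Now $\cB=0$, so \eqref{boxg} gives $\square g\le0$ and $\square g^{-1}\le0$. By Lemma \ref{l:measure}, $g$ is constant. \qed

\section{Regularity of uniformly parabolic solutions}

In this section we prove a local estimate by blowup, and deduce Theorems \ref{t:definite} and \ref{t:general}.

\subsection{The local estimate}

\begin{theorem}\label{t:local}
Given $n,K,\Lambda$ there are $\epsilon>0$ and constants $C_j$, independent of the pairing, with the following property. Let $(g,h)$ be a smooth solution of \eqref{flow} on $\overline{Q_r}$ with $\Lambda^{-1}\le g\le\Lambda$. Assume one of
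\begin{enumerate}
\item[(A1)] $r|X|_0\le\Lambda|X|$ for all $X\in\fk$,
\item[(A2)] $\Lambda^{-1}\le h\le\Lambda$ in a holomorphic trivialization,
\end{enumerate}
and one of
\begin{enumerate}
\item[(B1)] $r|F_\fp|\le\Lambda$,
\item[(B2)] $|(h^{-1}\del h)_\fp|\le\epsilon$ in a holomorphic trivialization,
\item[(B3)] the pairing is positive-definite and $|g-I|\le\epsilon_n$.
\end{enumerate}
Then $|d^{j+1}g|+|D^jF|\le C_jr^{-j-1}$ on $Q_{r/2}$. Under \textup{(A2)}, also $|d^jh|_0\le C_jr^{-j}$ there.
\end{theorem}

Trivializations are independent of time. For a fixed negative-definite pairing, (B1) is vacuous and (A1) holds for $r\le1$ after enlarging $\Lambda$, so only the bound on $g$ remains.

\begin{proof}
The statement is invariant under rescaling, so let $r=1$. Put $\varrho=1-\max(|z|,|t|^{1/2})$. By Lemma \ref{l:shi} it suffices to bound $\varrho\cN$.

If no $\epsilon$ and no bound exist, there are solutions, with possibly varying pairings and with $\epsilon=1/i$, for which $\max\varrho\cN\to\infty$. We may assume that they all satisfy the same pair of hypotheses. Center the coordinates at a maximum point $p_i$ and rescale by $L_i^{-1}$, where $L_i=\cN(p_i)\to\infty$. We obtain solutions on $Q_{R_i}$, with $R_i=\frac12\varrho(p_i)L_i\to\infty$, such that $\cN\le2$ and $\cN(0,0)=1$. Lemma \ref{l:shi} and the evolution equations bound all spacetime covariant derivatives of $g$ and $F$ on compact sets, in both norms. Along a subsequence, $g_i\to g_\infty$ smoothly on compact subsets of $\CC^n\times(-\infty,0]$.

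We claim that $F_i$ and all its derivatives tend to zero in the norm $|\cdot|_0$. Under (A1), the rescaled norms satisfy $|\cdot|_0\le\Lambda L_i^{-1}|\cdot|$, and the claim follows. Under (A2), Lemma \ref{l:shi} gives a smooth limit $h_\infty$ satisfying \eqref{boxh} and the same bounds. It is constant by Lemma \ref{l:measure}, and again the claim follows.

Trivialize the $K$-bundle by parallel transport for $(D,D_t)$ along spacetime rays from the origin. By the claim, the connection forms tend to zero smoothly in $|\cdot|_0$. So do the operators through which they act on $(\fk,|\cdot|)$. Expand $F_i=\sum F_i^ae_a$ in a basis of $\ii\fk$ which is adapted to $\fn\oplus\fp$ and satisfies $\IP{e_a,e_b}=\sigma_a\delta_{ab}$ for the rescaled pairing. Thus $\sigma_a=1$ on $\ii\fn$ and $\sigma_a=-1$ on $\ii\fp$. Along a further subsequence the signs are fixed and the $F^a_i$ converge smoothly. All bracket terms disappear in the limit, which is therefore an abelian solution. Since $\cN(0,0)=1$, it has $E(0,0)\ne0$.

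Under (B1) we have $|(F_i)_\fp|\le\Lambda/L_i$. Under (B2), $(F_i)_\fp$ is $D^{0,1}$ of an $\ad P^c$-valued form of norm at most $1/i$, so it tends to zero as a distribution. In both cases the limit satisfies (i) of Theorem \ref{t:liouville}. Under (B3) it satisfies (ii). Hence $E\equiv0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{t:definite} and \ref{t:general}}

About each $x\in M$ choose holomorphic coordinates on a ball $B_{r_0}$, with $\til g(0)=I$, and a holomorphic trivialization. We arrange that $\til g^{\pm1}$ and $\til h^{\pm1}$ are bounded in every $C^j$, uniformly in $x$. Given $t\in(0,\tau)$, we work on the cylinder $Q_r$ centered at $(x,t)$, where $r=c\sqrt t$ and $c$ is small depending on the background. In these charts the conclusion of Theorem \ref{t:local} gives $\Psi_k\le Cr^{-2}$ at $(x,t)$, and under (A2) it gives $\Phi_k\le Cr^{-2}$.

\begin{proof}[Proof of Theorem \ref{t:definite}]
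Since $\fp=0$, (B1) holds. Use (A1) for the first claim and (A2) for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Hypothesis (A2) holds throughout, and part (1) is the case (B1).

(2) Let $m(t)=1+\sup_M|\Upsilon(h_t,\til h)|_0$. There is $\epsilon_1>0$ such that (B2) holds in every chart during any interval $[0,t_1]$ on which $\sqrt{\alpha'}\,m\le\epsilon_1$. We claim that $m\le C_1m(0)$ on such an interval, for a uniform $C_1\ge1$. Granting this, take $\epsilon_0=(\epsilon_1/2C_1)^2$. By continuity $\sqrt{\alpha'}\,m\le\epsilon_1$ on all of $[0,\tau)$, and Theorem \ref{t:local} applies.

To prove the claim, fix $x$ and let $h_*=h_0(x)$, viewed as a constant matrix. The function
\[
v=\tr(h_*^{-1}h)+\tr(h^{-1}h_*)-2N
\]
is comparable to $|h-h_*|_0^2$, and $\square v\le0$ by \eqref{boxh}. On the parabolic boundary of $B_{r_0}\times[0,t_1]$ we have $v\le Cm(0)^2|z|^2$. The maximum principle gives $v\le Cm(0)^2(|z|^2+Ct)$, so $|h-h_*|_0\le Cm(0)r$ on $Q_r$. Now regard \eqref{boxh} as the linear system
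\[
\square(h-h_*)=-g^{k\bar l}(\del_{\bar l}h)h^{-1}\del_k(h-h_*).
\]
By Theorem \ref{t:local}, its coefficients obey scale-invariant bounds of all orders on $Q_{r/2}$. The interior Schauder estimate gives $|dh|_0(x,t)\le Cm(0)$, as claimed.

(3) Choose $\delta_n$ and $c$ so that $|g-I|\le\epsilon_n$ on $Q_r$. For definite pairings, use (B1) or (B3).

For a general pairing, we first estimate $h$ after rescaling $Q_r$ to $Q_1$. By \cite[Proposition 6.9]{GGS}, whose proof uses only the equation for $h$, the bounds on $g$ and $h$ imply $\operatorname{osc}_{Q_\rho}h\le C(\rho/R)^{\mu}$ for concentric cylinders $Q_\rho\subset Q_R$, with a uniform $\mu>0$. If $\varrho|dh|_0$ had no uniform bound, rescaling at its maximum would give solutions on $Q_1$ with $|dh|_0\le2$, $|dh|_0(0,0)=1$ and $\operatorname{osc}h\to0$. But then $\square h$ is bounded, so (L3) bounds $dh$ in $C^{1/2}$, which is a contradiction. Thus $dh$ is bounded in the interior, and by (L3) it is bounded in $C^{1/2}(Q_{1/2})$.

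Scale back, and let $A_*$ be the value of $A$ at the center. For $\rho\le r/2$,
\[
|A_*|_0\le Cr^{-1},\qquad |A-A_*|_0\le Cr^{-1}(\rho/r)^{1/2}\quad\text{on }Q_\rho .
\]
Change the trivialization by $\exp(-\sum z^kA_{*k})$. In the new trivialization $h^{\pm1}$ are still bounded, and $|A|_0\le Cr^{-1}(\rho/r)^{1/2}$ on $Q_\rho$. So (B2) holds on $Q_\rho$ for $\rho=c'r(1+\alpha'/r^2)^{-1}$ with $c'$ small. Theorem \ref{t:local} gives $\Phi_k\le C\rho^{-2}\le Ct^{-1}(1+\alpha'/t)^2$.
\end{proof}

\subsection{Long-time existence and the Hull-Strominger system}\label{s:apps}

\begin{corollary}
Let the pairing be arbitrary, and suppose a solution of \eqref{flow} on $[0,T)$, $T<\infty$, satisfies \eqref{gbound}. If $|F_\fp|$ is bounded, or if $\omega_t$ converges in $C^0$ as $t\to T$, then the solution extends smoothly past $T$.
\end{corollary}

\begin{proof}
By \cite[Lemma 6.5]{GGS} and \eqref{gbound}, the function $v=\tr_h\til h+\tr_{\til h}h$ satisfies $\square v\le Cv$. So \eqref{hbound} holds with some constant. Starting from a time near $T$, apply Theorem \ref{t:general}(1), or Theorem \ref{t:general}(3) with a smooth background close to $\lim\omega_t$. The solution converges smoothly as $t\to T$, and it continues by short-time existence \cite[Proposition 7.1]{GGS}.
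\end{proof}

\begin{corollary}
Fix any pairing. A set of solutions of the Hull-Strominger system on $(M,P^c)$ is bounded in $C^\infty$, provided it satisfies \eqref{gbound} and \eqref{hbound} and the metrics $\omega$ are equicontinuous.
\end{corollary}

\begin{proof}
By the Arzel\`a-Ascoli theorem, each metric is $\delta_n$-pinched with respect to one of finitely many smooth backgrounds. Apply Theorem \ref{t:general}(3) to the stationary flow at $t=\frac12$.
\end{proof}

For negative-definite pairings, Theorem \ref{t:local} likewise gives interior estimates for local solutions of the Hull-Strominger system from bounds on $\omega$ alone.

\section{Failure of the estimate for indefinite pairings}

In this section we prove Theorem \ref{t:counter}. We use two null directions in $\fk$, so that the metric sees only the product of two solutions of its heat equation. Opposite exponential weights make this product grow in time while it oscillates in space.

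\subsection{Reduction to a system on a two-torus}

Choose $e_+\in\ii\fn$ and $e_-\in\ii\fp$ with $\IP{e_\pm,e_\pm}=\pm1$, and let $X=\frac12(e_++e_-)$, $Y=\frac12(e_+-e_-)$. These commute, are null, and satisfy $\IP{X,Y}=\frac12$. Write $z^1=\frac12(x+\ii y)$, so that $\del_1\del_{\bar1}=\Delta_0:=\del_x^2+\del_y^2$. For real functions $\phi,a,b$ of $(x,y,t)$, set
\[
g=\operatorname{diag}(e^\phi,1,\dots,1),\qquad h=\exp(aX+bY).
\]
Then $g$ is K\"ahler and $F\wedge F=0$, so the Bianchi identity holds. Also $\beta\equiv0$ solves \eqref{beta}, because $\rho_B^{2,0}=0$ and both one-forms there are multiples of $dz^1$. By \eqref{gflow} the flow becomes
\begin{equation}\label{sys}
a_t=e^{-\phi}\Delta_0a,\qquad b_t=e^{-\phi}\Delta_0b,\qquad \phi_t=e^{-\phi}\Delta_0\phi+a_tb_t .
\end{equation}

\begin{lemma}\label{l:growth}
There are $\theta_0,C>0$ with the following property. For all $T\ge1$ and $0<\theta\le\theta_0$, there are an integer $L$ and a smooth solution of \eqref{sys} on $(\RR/2\pi L\ZZ)\times(\RR/2\pi\ZZ)\times[-T,0]$ with
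\[
|\phi|\le C\theta^2,\qquad \sup_{t=0}|\del_y\phi|\ge\tfrac12\theta^2 .
\]
\end{lemma}

\begin{proof}
Let $L\ge T$ and $\chi=2L\sin(x/L)$. Define
\[
\cL_\pm=e^{\mp\chi}\Delta_0e^{\pm\chi}=\Delta_0\pm2\chi'\del_x+(\chi')^2\pm\chi'' .
\]
The coefficients are bounded in every $C^j$ independently of $L$, and the zeroth order coefficient is at most $4+2/L\le6$. With $a=e^\chi u$ and $b=e^{-\chi}v$, the system becomes
\[
u_t=e^{-\phi}\cL_+u,\qquad v_t=e^{-\phi}\cL_-v,\qquad \phi_t=e^{-\phi}\Delta_0\phi+e^{-2\phi}\cL_+u\,\cL_-v .
\]

Let $\|W\|_s$ be the parabolic $C^{2+1/2}$ norm of $e^{-st}W$, and $\|W\|'_s$ its parabolic $C^{1/2}$ norm. Since $t\le0$, we have $\|W\|_s\le C\|W\|_{s'}$ for $s\le s'$, and likewise for $\|\cdot\|'$. All constants are independent of $T$ and $L$. For $\cL\in\{\cL_+,\cL_-,\Delta_0\}$ and $W(\cdot,-T)=0$, the maximum principle and Schauder estimates give
\begin{equation}\label{lin}
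\|W\|_7\le C\|(\del_t-\cL)W\|'_7 ,
\end{equation}
because the zeroth order coefficient of $\cL-7$ is at most $-1$.

Define $u^0,v^0,\phi^0$ by
\begin{align*}
(\del_t-\cL_+)u^0&=0,& u^0(\cdot,-T)&=e^{-3T}\cos y,\\
(\del_t-\cL_-)v^0&=0,& v^0(\cdot,-T)&=e^{-4T},\\
(\del_t-\Delta_0)\phi^0&=\cL_+u^0\,\cL_-v^0,& \phi^0(\cdot,-T)&=0 .
\end{align*}
Here $u^0$ is $\cos y$ times a function of $(x,t)$, whose equation has zeroth order coefficient at most $3+2/L$. As $L\ge T$, the maximum principle gives $|u^0|\le e^{3t+2}$, and similarly $|v^0|\le e^{4t+2}$. Hence $\|u^0\|_3+\|v^0\|_4+\|\phi^0\|_7\le C$.

We look for a solution with $u=\theta u^0+u^1$ and $v=\theta v^0+v^1$, where $u^1,v^1,\phi$ vanish at $t=-T$. The equations are
\begin{gather*}
(\del_t-\cL_+)u^1=(e^{-\phi}-1)\cL_+u,\qquad (\del_t-\cL_-)v^1=(e^{-\phi}-1)\cL_-v,\\
(\del_t-\Delta_0)\phi=(e^{-\phi}-1)\Delta_0\phi+e^{-2\phi}\cL_+u\,\cL_-v .
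\end{gather*}
Consider the ball $\|u^1\|_7+\|v^1\|_7+\|\phi\|_7\le C_1\theta^2$. On it, $\|u\|_3+\|v\|_4\le C\theta$ for small $\theta$. Weights add under multiplication, and $3+4=7$. So in the norm $\|\cdot\|_7'$ the three right hand sides equal $(0,0,\theta^2\cL_+u^0\cL_-v^0)+O(\theta^3)$, and they have Lipschitz constant $O(\theta)$. By \eqref{lin}, if $C_1$ is large and then $\theta_0$ is small, the contraction principle gives a solution with
\[
\|\phi-\theta^2\phi^0\|_7\le C\theta^3 .
\]
It is smooth, by applying Schauder theory alternately to $(u,v)$ and to $\phi$.

Finally let $L\to\infty$ with $T$ fixed. Then $\chi'\to2$ and $\chi''\to0$ locally uniformly. By the uniform bounds and the uniqueness of bounded solutions on $\RR^2$, we have, locally in $C^2$,
\[
u^0\to e^{3t}\cos y,\qquad v^0\to e^{4t},\qquad \phi^0\to\tfrac32\big(e^{7t}-e^{-8T-t}\big)\cos y .
\]
So $|\del_y\phi^0|\ge1$ at $(0,\frac\pi2,0)$ for large $L$. The lemma follows after decreasing $\theta_0$.
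\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

For large $i$, apply Lemma \ref{l:growth} with $T=i$ and $\theta=i^{-1/8}$. For a multiple $m$ of $L$, define
\[
(\phi^i,a^i,b^i)(x,y,t)=(\phi,\,m^{-1}a,\,m^{-1}b)(mx,my,m^2t-i).
\]
This again solves \eqref{sys}, so the pairing is unchanged. It is $2\pi$-periodic in $x$ and $y$, and is defined on $[0,\tau_i]$ with $\tau_i=i/m^2$. Choose $m$ so large that $\tau_i\le1$ and $|a^i|+|b^i|\le1/i$. Since $|\phi^i|\le Ci^{-1/4}$, the metrics $\omega^i$ and $h^i$ converge uniformly to $\til\omega$ and $\til h$. On the other hand $|\Upsilon(\omega^i,\til\omega)|^2=e^{-\phi^i}|\del_1\phi^i|^2$, so
\[
\sup_{M\times[0,\tau_i)}t\,|\Upsilon(\omega^i,\til\omega)|^2\ge c\,\tau_i\,m^2\theta^4=c\,i^{1/2}\to\infty .
\]
This completes the proof. \qed

\section{Further questions}\label{s:questions}

The examples above violate \eqref{est} at times $\tau_i\to0$, as they must by Theorem \ref{t:general}(3). They are not singular solutions. The continuation criterion \cite[Corollary 6.12]{GGS} and the elliptic estimate for the Hull-Strominger system in \cite{GGS} were both deduced from \eqref{est}. We have proved them for negative-definite pairings, and in general only under the additional hypotheses of \S\ref{s:apps}. We have not disproved them.

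\begin{question}
Fix a pairing with $\fp\ne0$. Can a solution of \eqref{flow} satisfying \eqref{gbound} become singular in finite time? Do \eqref{gbound} and \eqref{hbound} imply $C^\infty$ bounds for solutions of the Hull-Strominger system?
\end{question}

The one case of \eqref{est} left undecided is that of a positive-definite pairing and large $\Lambda$. By the proof of Theorem \ref{t:local}, it would follow from a positive answer to the next question.

\begin{question}
Does Theorem \ref{t:liouville}(ii) hold without the assumption $|g-I|\le\epsilon_n$?
\end{question}

\end{document}
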